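\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ent{\mathop{\rm Ent}\nolimits}
\def\artanh{\mathop{\rm artanh}\nolimits}
\def\E{\mathbb{E}\,}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}[Lem]{Definition}
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newenvironment{Proof}{\noindent{\bf Proof}. }{\hfill q.e.d.\par\medskip}

\begin{document}

\title{The sharp Mrs.\ Gerber's lemma with quantum side information for two sources of equal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The optimal lower bound conjectured by Hirche and Reeb for the conditional entropy of the sum of two bits with quantum side information is proven for any two sources of equal conditional entropy, in any finite dimension. This includes the case of identical channels, which governs polar coding.

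\vspace{3mm}
{\bf Running Head: } Mrs.\ Gerber's lemma with quantum side information

\section{Introduction}

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent pairs, each consisting of a bit $X_i$ and side information $Y_i$, and put $H_i=H(X_i|Y_i)$. The entropy $H(X_1+X_2|Y_1Y_2)$ of the sum modulo $2$ describes a check node in belief propagation and the worse of the two channels made by one polarization step. We use natural logarithms, write $h$ for the binary entropy and put
$$
f(\theta)=\log 2-h\Big(\frac{1-\theta}{2}\Big),\qquad -1\le\theta\le1 .
$$
For classical side information the following facts are known \cite{WZ,RU}.
\begin{itemize}
\item[(a)] $H(X_1+X_2|Y_1Y_2)\ge\max\{H_1,H_2\}$.
\item[(b)] (Mrs.\ Gerber's lemma) $H(X_1+X_2|Y_1Y_2)\ge\log2-f(t_1t_2)$, where $f(t_i)=\log2-H_i$.
\item[(c)] Binary symmetric channels give equality in (b).
\end{itemize}

When $Y_1$ and $Y_2$ are quantum systems, (a) remains true, but Hirche and Reeb \cite{HR} observed that (b) fails. They conjectured the optimal replacement, in which binary symmetric channels are extremal at low entropy and pure state channels at high entropy. To our knowledge the conjecture has been open even for two copies of the same channel.

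\section{Information combining with quantum side information}

A {\it source} is a pair $P=(A,B)$ of positive semidefinite matrices with $\Tr(A+B)=1$. It stands for the state $|0\rangle\langle0|\otimes A+|1\rangle\langle1|\otimes B$ of $XY$; the bit need not be uniform. For positive semidefinite matrices of any trace we put $S(A)=-\Tr A\log A$ and
$$
H(A,B)=S(A)+S(B)-S(A+B),
$$
so that $H(P)=H(X|Y)$. For two sources $P_i=(A_i,B_i)$, the entropy $H(X_2|X_1+X_2,Y_1Y_2)$ equals
$$
H(P_1\circledast P_2)\equiv H(A_1\otimes A_2,B_1\otimes B_2)+H(A_1\otimes B_2,B_1\otimes A_2),
$$
and the chain rule reads
\begin{equation}\label{chain}
H(X_1+X_2|Y_1Y_2)+H(P_1\circledast P_2)=H_1+H_2 .
\end{equation}
The conjecture \cite[Conjecture VII.1]{HR} is
$$
H(X_1+X_2|Y_1Y_2)\ge
\begin{cases}
\log2-f(t_1t_2), & H_1+H_2\le\log2,\\
H_1+H_2-f(t_1't_2'), & H_1+H_2\ge\log2,
\end{cases}
$$
where $f(t_i)=\log2-H_i$ and $f(t_i')=H_i$. For $H_1=H_2=H$ it becomes
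\begin{equation}\label{main}
H(X_1+X_2|Y_1Y_2)-H\ge f(t)-f(t^2),\qquad f(t)=\max\{H,\log2-H\},
\end{equation}
with $t\in[0,1]$. The classical statement (b) rests on the following result, which we also use.

\begin{Prop}[\cite{WZ}]\label{wz}
For each $\theta\in[-1,1]$ the function $y\mapsto f(\theta f^{-1}(y))$ is concave on $[0,\log2]$, where $f^{-1}$ takes values in $[0,1]$.
\end{Prop}

In \cite{HR}, Hirche and Reeb bounded the left side of (\ref{main}) from below by means of the Fawzi--Renner inequality and channel duality. As $H\to0$ their bound has order $H/\log(1/H)$, whereas the right side of (\ref{main}) is asymptotic to $H$. Later Hirche, Guan and Tomamichel \cite{HGT} obtained an exact formula for the sandwiched R\'enyi entropy of order $2$ and extended the conjecture to other orders. The recent quantum Mrs.\ Gerber's lemma of Beigi and Mehrabi \cite{BM} is a different inequality, concerning tensor powers of the depolarizing channel.

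Here we prove (\ref{main}) for every $H$ and any two sources of entropy $H$, identical or not. We do not settle the conjecture for $H_1\ne H_2$.

The proof has three parts. A trace inequality shows that a counterexample must satisfy two integral constraints (Proposition \ref{stop}). A fermionic doubling step, applied to both sources at once, preserves these constraints and leads to a Gaussian limit (Propositions \ref{double} and \ref{clt}). A scalar inequality then excludes that limit (Proposition \ref{scalar}).

\section{Main Results}

For $x,s\in[0,1]$ and $0\le u<1$ put
$$
e_x(u)=\frac{1-x}{1-xu^2},\qquad \omega_s(u)=\frac{1-\max\{u,s\}}{1-u^2}.
$$
Since $f(0)=f'(0)=0$ and $f''(\theta)=1/(1-\theta^2)$, Taylor's formula gives
\begin{equation}\label{taylor}
f(s\theta)=\int_0^1\frac{\theta^2(s-u)_+}{1-\theta^2u^2}\,du,\qquad
f(\theta)-f(s\theta)=\int_0^1\omega_s(1-e_{\theta^2})\,du .
\end{equation}
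We begin with the classical source associated with the Nussbaum--Szko\l a distributions \cite{NS}.

\begin{Def}
Let $P=(A,B)$ be a source. Take orthonormal eigenbases $\{\varphi_i\}$ of $A$ and $\{\psi_j\}$ of $B$, with eigenvalues $\lambda_i$ and $\mu_j$, and put $c_{ij}=|\langle\varphi_i,\psi_j\rangle|^2$. Let $\theta_P$ take the value $(\lambda_i-\mu_j)/(\lambda_i+\mu_j)$ with probability $c_{ij}(\lambda_i+\mu_j)$. We define $n_P=\E e_{\theta_P^2}$.
\end{Def}

\begin{Lem}\label{ns}
For all positive semidefinite $A',B'$,
$$
H(A\otimes A',B\otimes B')\le\sum_{i,j}c_{ij}H(\lambda_iA',\mu_jB').
$$
\end{Lem}

\begin{Proof}
By continuity we may assume $B'>0$. Fix $r>0$ and put
$$
C=1\otimes rB'^{-1}+A\otimes B'^{-1/2}A'B'^{-1/2},\qquad D=B\otimes1 .
$$
The map ${\cal M}Z=CZ+ZD$ is positive definite for the Hilbert--Schmidt inner product. For $x\ge0$ and Hermitian $Z$ we have
$$
\langle1,({\cal M}+x)^{-1}1\rangle\ge2\Tr Z-\langle Z,({\cal M}+x)Z\rangle=2\Tr Z-\Tr Z^2(C+D+x).
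$$
Choose $Z=(C+D+x)^{-1}$ and use $\log y=\int_0^\infty(\frac1{1+x}-\frac1{y+x})dx$. This gives $\log\det(C+D)\ge\langle1,(\log{\cal M})1\rangle$. Writing $C=\sum_i|\varphi_i\rangle\langle\varphi_i|\otimes C_i$, we find
$$
\langle1,(\log{\cal M})1\rangle=\sum_j\Tr\big[\log(C+\mu_j)\,(|\psi_j\rangle\langle\psi_j|\otimes1)\big]=\sum_{i,j}c_{ij}\log\det(C_i+\mu_j).
$$
The matrix $(c_{ij})$ is doubly stochastic. Multiplying the arguments on both sides by $B'^{1/2}$ from the left and the right, we therefore obtain
$$
\log\det(r+A\otimes A'+B\otimes B')\ge\sum_{i,j}c_{ij}\log\det(r+\lambda_iA'+\mu_jB').
$$
For every $Z\ge0$,
\begin{equation}\label{logdet}
S(Z)=\lim_{T\to\infty}\Big[\int_0^T\log\det(1+Z/r)\,dr-(1+\log T)\Tr Z\Big].
\end{equation}
Hence $S(A\otimes A'+B\otimes B')\ge\sum c_{ij}S(\lambda_iA'+\mu_jB')$. Finally $S(A\otimes A')=\sum c_{ij}S(\lambda_iA')$ and $S(B\otimes B')=\sum c_{ij}S(\mu_jB')$.
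\end{Proof}

\begin{Prop}\label{stop}
Let $P,Q$ be sources and $H(Q)=\log2-f(s)$ with $s\in[0,1]$. Then
$$
H(Q)-H(P\circledast Q)\ge\int_0^1\omega_s(1-n_P)\,du .
$$
\end{Prop}

\begin{Proof}
Let $P_\theta=(\frac{1+\theta}2,\frac{1-\theta}2)$ be a bit without side information. By Lemma \ref{ns}, $H(P\circledast Q)\le\E H(P_{\theta_P}\circledast Q)$. Write $Q=(\frac{U+V}2,\frac{U-V}2)$. Then (\ref{chain}) gives $H(Q)-H(P_\theta\circledast Q)=f(\theta)-\chi(\theta)$, where
$$
\chi(\theta)=S(U)-\tfrac12S(U+\theta V)-\tfrac12S(U-\theta V).
$$
By (\ref{taylor}) it suffices to show $\chi(\theta)\le f(s\theta)$.

We use a special case of Frenkel's formula \cite{Fr} (see also \cite{HT}) and include its derivation. Let $k_j(r)\in(-1,1)$ be the eigenvalues of $(U+r)^{-1/2}V(U+r)^{-1/2}$. By (\ref{logdet}),
$$
\chi(\theta)=-\frac12\int_0^\infty\sum_j\log(1-\theta^2k_j(r)^2)\,dr
=\int_0^1\!\!\int_0^\infty\frac{\theta^2u\,\#\{j:|k_j(r)|>u\}}{1-\theta^2u^2}\,dr\,du .
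$$
By Sylvester's law of inertia, the number of $j$ with $\pm k_j(r)>u$ is the number of eigenvalues of $\pm V-uU$ exceeding $ur$. Thus $\chi(\theta)=\int_0^1\theta^2g(u)(1-\theta^2u^2)^{-1}du$ with
$$
g(u)=\Tr(V-uU)_++\Tr(-V-uU)_+=\tfrac12\|V-uU\|_1+\tfrac12\|V+uU\|_1-u .
$$
The function $g$ is convex, vanishes for $u\ge1$ and satisfies $g(u)\ge g(0)-u$. So $g(u)=\E(\Theta-u)_+$ for a random variable $\Theta\in[0,1]$, and $\chi(\theta)=\E f(\theta\Theta)$ by (\ref{taylor}). Since $\chi(1)=f(s)$, Proposition \ref{wz} and Jensen's inequality give $\chi(\theta)\le f(s\theta)$.
\end{Proof}

We next describe sources by anticommuting variables. By a {\it graded algebra} we mean a finite dimensional $\mathbb{Z}_2$-graded $C^*$-algebra with a faithful tracial state $\tr$ which vanishes on odd elements. In the graded tensor product of such algebras, odd elements of different factors anticommute, even elements commute with the other factors, and $\tr(xy)=\tr x\,\tr y$ for $x,y$ in different factors. To {\it adjoin} $\gamma$ is to take the graded tensor product with $\mathbb{C}+\mathbb{C}\gamma$, where $\gamma$ is odd, selfadjoint and $\gamma^2=1$. All conditional expectations below preserve $\tr$. We put $\Ent\rho=\tr\rho\log\rho$.

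\begin{Def}
A graded pair $W=(\sigma,\delta)$ consists of an even $\sigma>0$ with $\tr\sigma=1$ and an odd selfadjoint $\delta$ with $\sigma\pm\delta\ge0$. It is strict if $\sigma\pm\delta>0$. For graded pairs in different factors of a graded tensor product we put
$$
I(W_1,W_2)=\Ent(\sigma_1\sigma_2+i\delta_1\delta_2)-\Ent(\sigma_1\sigma_2).
$$
Adjoining $\gamma$, we put $\rho_W=\sigma+i\gamma\delta$ and $I(W)=I((1,\gamma),W)=\Ent\rho_W-\Ent\sigma$.
\end{Def}

Consider a word $w$ in two letters in which the second letter occurs $k$ times. Then
$$
\tr w(\sigma_1\sigma_2,\pm i\delta_1\delta_2)=(\pm i)^k(-1)^{k(k-1)/2}\,\tr w(\sigma_1,\delta_1)\,\tr w(\sigma_2,\delta_2).
$$
This vanishes for odd $k$, and the prefactor is $1$ for even $k$. Consequently both elements $\sigma_1\sigma_2\pm i\delta_1\delta_2$ have the same spectral distribution as
\begin{equation}\label{ordinary}
\sigma_1\otimes\sigma_2+\delta_1\otimes\delta_2=\frac12\sum_\pm(\sigma_1\pm\delta_1)\otimes(\sigma_2\pm\delta_2)
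\end{equation}
in the ordinary tensor product. In particular they are positive semidefinite, and $I(W_1,W_2)\in[0,\log2]$ is their Holevo quantity with equal weights. Also $\rho_W$ has the same spectral distribution as $\sigma\pm\delta$.

For $|u|<1$ put $p=(1+u)/2$ and $q=(1-u)/2$. For $\rho>0$ define $M_{\rho,u}z=p\rho z+qz\rho$ and
$$
\|x\|_{\rho,u}^2=\tr x^*M_{\rho,u}^{-1}x=\max_z\big[2\,{\rm Re}\tr x^*z-\tr\rho(pzz^*+qz^*z)\big].
$$
These forms are familiar from the theory of monotone metrics \cite{Petz,LR}. We need three properties.
\begin{itemize}
\item[(N1)] $\|x\|_{\rho,u}$ does not increase when a conditional expectation is applied to both $x$ and $\rho$.
\item[(N2)] If $\rho\ge c\sigma$ with $c>0$, then $\|x\|^2_{\rho,u}\le\|x\|^2_{\sigma,u}/c$. Also $\|x\|^2_{\rho,u}\le\|x\|^2_{\rho,0}/(1-|u|)$.
\item[(N3)] Let $\rho=\prod_k\rho_k$, where $\rho_k>0$ is even, has trace one and lies in the $k$-th factor. If $x_k$ lies in the $k$-th factor and $\tr x_k=0$, then $\|\sum_kx_k\prod_{l\ne k}\rho_l\|^2_{\rho,u}=\sum_k\|x_k\|^2_{\rho_k,u}$.
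\end{itemize}
The first two follow from the maximum formula. For (N3), the inverse $M_{\rho,u}^{-1}$ sends the $k$-th summand to $M_{\rho_k,u}^{-1}x_k$, and the cross terms vanish because $\tr x_l=0$.

\begin{Def}
For a graded pair $W$ put $a_W(u)=\|\delta\|^2_{\sigma,u}$. If $W$ is strict, put $G_W(u)=\|\gamma\sigma\|^2_{\rho_W,u}$. For a continuous function $a:[0,1)\to[0,1]$ put
$$
a^\perp=\frac{1-a}{1-u^2a},\qquad J(a)=-\int_0^1\frac{\log(1-u^2a(u))}{2u^2}\,du .
$$
We call $a$ regular if $a$ and $a^\perp$ are both nondecreasing.
\end{Def}

Note that $a^{\perp\perp}=a$, that $e_x^\perp$ is the constant $x$, and that
\begin{equation}\label{perp}
(1-u^2a)(1-u^2a^\perp)=1-u^2 .
\end{equation}

\begin{Lem}\label{regular}
The function $a_W$ is even in $u$ and is regular on $[0,1)$. If $W$ is strict, then $(1-u^2a_W)G_W\ge1$.
\end{Lem}

\begin{Proof}
Let $\sigma=\sum s_jE_j$ be the spectral decomposition and $x_{jk}=(\frac{s_j-s_k}{s_j+s_k})^2$. Symmetrizing in $j,k$ we get
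\begin{equation}\label{spectral}
a_W=\sum_{j,k}\frac{\tr(E_j\delta E_k\delta)}{ps_j+qs_k}=\sum_{j,k}\tr(E_j\delta E_k\delta)\,\frac{s_j+s_k}{2s_js_k}\,e_{x_{jk}} .
\end{equation}
The coefficients sum to $\tr\delta\sigma^{-1}\delta\le1$. As $e_1=0$, the function $a=a_W$ is a convex combination of functions $e_x$. Put $v=u^2$. Each $e_x$ satisfies $(1-v)\partial_ve_x=e_x(1-e_x)$, so $0\le(1-v)\partial_va\le a(1-a)$ by Jensen's inequality. Regularity follows from
$$
\partial_va^\perp=\frac{a(1-a)-(1-v)\partial_va}{(1-va)^2}.
$$
Next let $\rho=\rho_W$ and $z=\gamma+iuM_{\sigma,u}^{-1}\delta$. From $M_{\rho,u}\gamma=\gamma\sigma-iu\delta$ we obtain $\tr z^*M_{\rho,u}z=1-u^2a$. Since $\tr\gamma\sigma z=1$, the Cauchy--Schwarz inequality gives the last assertion.
\end{Proof}

Let $P=(A,B)$ be a source on $\mathbb{C}^d$ with $A,B>0$. Grade the matrices on $\mathbb{C}^d\oplus\mathbb{C}^d$ by the unitary $Z$ which swaps the summands, and let $\tr=\Tr/2d$. Let $\bar\sigma$ and $\bar\delta$ be the even and odd parts of $R=A\oplus B$, and put $\Pi_\pm=(1\pm Z)/2$. We define a strict graded pair and a source by
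$$
W_P=(2d\bar\sigma,\,2d\bar\delta),\qquad P^\perp=(R^{1/2}\Pi_+R^{1/2},\,R^{1/2}\Pi_-R^{1/2}).
$$
The latter is a form of the dual channel, and part (i) below restates the duality relations of \cite{Ren,HR}.

\begin{Prop}\label{dict}
Let $W=W_P$ and $W_i=W_{P_i}$. Then
\begin{itemize}
\item[\rm(i)] $I(W)=H(P^\perp)=\log2-H(P)$ and\\ $I(W_1,W_2)=H(P_1^\perp\circledast P_2^\perp)=\log2-H(X_1+X_2|Y_1Y_2)$;
\item[\rm(ii)] $a_W=n_{P^\perp}$ and $(1-u^2)G_W=1-u^2n_P$.
\end{itemize}
\end{Prop}

\begin{Proof}
(i) By (\ref{ordinary}), $I(W)=S(\bar\sigma)-S(R)$ and $I(W_1,W_2)=S(\bar\sigma_1\otimes\bar\sigma_2)-S(R_{12})$, where $R_{12}=\bar\sigma_1\otimes\bar\sigma_2+\bar\delta_1\otimes\bar\delta_2$. The matrix $\bar\sigma$ consists of two copies of $(A+B)/2$. The matrix $R_{12}$ consists of two copies each of $(A_1\otimes A_2+B_1\otimes B_2)/2$ and $(A_1\otimes B_2+B_1\otimes A_2)/2$. This gives the expressions containing $\log 2$.

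Furthermore $\bar\sigma$ is the pinching of $R$ by $Z$, and $R_{12}$ is the pinching of $R_1\otimes R_2$ by $Z_1\otimes Z_2$. The remaining equalities follow because $S(T^{1/2}\Pi T^{1/2})=S(\Pi T\Pi)$ for any $T\ge0$ and any projection $\Pi$.

(ii) Choose an orthonormal eigenbasis $\{\varphi_j\}$ common to $\bar\sigma$ and $Z$, with $\bar\sigma\varphi_j=s_j\varphi_j$. The nonzero eigenvalues of $R^{1/2}\Pi_\pm R^{1/2}$ are the $s_j$ with $Z\varphi_j=\pm\varphi_j$, with orthonormal eigenvectors $s_j^{-1/2}R^{1/2}\varphi_j$. For indices $j,k$ of opposite parity, the squared overlap of these vectors is $|\langle\varphi_j,\bar\delta\varphi_k\rangle|^2/s_js_k$. Zero eigenvalues contribute $e_1=0$ to $n_{P^\perp}$. So (\ref{spectral}) gives $a_W=n_{P^\perp}$.

The map $\iota(x)=x_{\rm even}+i\gamma x_{\rm odd}$ is a trace preserving $*$-homomorphism, with $\iota(\sigma+\delta)=\rho_W$ and $\iota(\sigma-\delta)=\gamma\rho_W\gamma$. If $z$ solves $p(\sigma+\delta)z+qz(\sigma-\delta)=\sigma$, then $M_{\rho_W,u}(\iota(z)\gamma)=\gamma\sigma$. Solving for $z$ in the eigenbases of $A$ and $B$, we get
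$$
G_W=\tr\sigma z=\frac12\,\E\Big[\frac1{1+u\theta_P}+\frac1{1-u\theta_P}\Big]=\frac{1-u^2n_P}{1-u^2}.
$$
\end{Proof}

We now double a graded pair and rotate it by $45$ degrees. This is a standard way to show that Gaussians are optimal \cite{Lieb,GN}, and the operation $W\mapsto W^-$ below is a version with side information of the fermionic convolution in \cite{LB,CSG}. The point here is that the step can be made on two arbitrary pairs simultaneously.

Let $(\sigma',\delta')$ be a copy of $W=(\sigma,\delta)$ in a second factor, adjoin $\alpha$, and put
$$
\xi=\frac{\delta\sigma'+\sigma\delta'}{\sqrt2},\qquad\zeta=\frac{\delta\sigma'-\sigma\delta'}{\sqrt2},
$$
$$
W^-=(\sigma\sigma',\xi),\qquad W^+=(\sigma^+,\delta^+)=(\sigma\sigma'+i\alpha\xi,\ \zeta-i\alpha\delta\delta').
$$

\begin{Prop}\label{double}
Let $W,W_1,W_2$ be strict graded pairs. Then $W^\pm$ are strict graded pairs, and
\begin{itemize}
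\item[\rm(i)] $I(W^-)+I(W^+)=2I(W)$;
\item[\rm(ii)] $a_{W^-}=a_W\le a_{W^+}$ and $G_{W^-}\le G_W=G_{W^+}$;
\item[\rm(iii)] $I(W_1^-,W_2^-)+I(W_1^+,W_2^+)\ge2I(W_1,W_2)$.
\end{itemize}
\end{Prop}

\begin{Proof}
Adjoin $\beta$ and put $\gamma=(\alpha+\beta)/\sqrt2$, $\gamma'=(\alpha-\beta)/\sqrt2$, $\rho=\sigma+i\gamma\delta$ and $\rho'=\sigma'+i\gamma'\delta'$. The whole algebra is the graded tensor product of the unprimed and the primed algebra. Since $\gamma\gamma'=\beta\alpha$, we have
$$
\rho\rho'=\sigma^++i\beta\delta^+=\rho_{W^+}.
$$
The conditional expectation ${\cal E}$ which deletes the terms containing $\beta$ sends this to $\sigma^+=\rho_{W^-}$. So both elements are positive definite, and $W^\pm$ are strict. Now (i) follows from $I(W^-)=\Ent\sigma^+-2\Ent\sigma$ and $I(W^+)=2\Ent\rho-\Ent\sigma^+$.

(ii) By (N3), $\|\xi\|^2_{\sigma\sigma',u}=\|\zeta\|^2_{\sigma\sigma',u}=a_W$. Deleting the terms containing $\alpha$ sends $(\sigma^+,\delta^+)$ to $(\sigma\sigma',\zeta)$, so $a_{W^+}\ge a_W$ by (N1). Again by (N3), the anticommutators
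$$
\tfrac12\{\alpha,\rho\rho'\}=\frac{\gamma\sigma\rho'+\rho\gamma'\sigma'}{\sqrt2},\qquad
\tfrac12\{\beta,\rho\rho'\}=\frac{\gamma\sigma\rho'-\rho\gamma'\sigma'}{\sqrt2}
$$
both have squared norm $G_W$ with respect to $\rho\rho'$. The second equals $\beta\sigma^+$, so $G_{W^+}=G_W$. The first is sent by ${\cal E}$ to $\alpha\sigma\sigma'$, so $G_{W^-}\le G_W$.

(iii) Consider the two states $\sigma_1^+\sigma_2^++i\epsilon\delta_1^+\delta_2^+$ with $\epsilon=\pm1$. Apply the conditional expectation which deletes the terms containing exactly one of $\alpha_1,\alpha_2$. In its range, $m=-i\alpha_1\alpha_2$ is central and takes the values $\pm1$ with equal weight. With $\Sigma=\sigma_1\sigma_1'\sigma_2\sigma_2'$ the images are
$$
\Omega_{m,\epsilon}=\Sigma+im\,\xi_1\xi_2+i\epsilon\,\zeta_1\zeta_2+m\epsilon\,\delta_1\delta_1'\delta_2\delta_2' .
$$
Since the four $\delta$'s anticommute, this factorizes:
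$$
\Omega_{m,\epsilon}=
\begin{cases}
(\sigma_1\sigma_2+im\delta_1\delta_2)(\sigma_1'\sigma_2'+im\delta_1'\delta_2'), & \epsilon=m,\\
(\sigma_1\sigma_2'+im\delta_1\delta_2')(\sigma_1'\sigma_2+im\delta_1'\delta_2), & \epsilon=-m.
\end{cases}
$$
In all four cases $\Ent\Omega_{m,\epsilon}=\Ent\Sigma+2I(W_1,W_2)$. The average over $\epsilon$ satisfies $\Ent(\Sigma+im\xi_1\xi_2)=\Ent\Sigma+I(W_1^-,W_2^-)$. Hence the Holevo quantity of the two images is $2I(W_1,W_2)-I(W_1^-,W_2^-)$. By monotonicity of relative entropy it is at most $I(W_1^+,W_2^+)$.
\end{Proof}

Let $W^{[k]}$ be the result of applying $W\mapsto W^-$ to $W$ a total of $k$ times. We need an entropic form of the fermionic central limit theorem \cite{Hud} which is uniform in the states.

\begin{Prop}\label{clt}
There is a sequence $\varepsilon_k\to0$ such that, for all strict graded pairs,
$$
|I(W_1^{[k]},W_2^{[k]})-J(a_{W_1}a_{W_2})|\le\varepsilon_k,\qquad|I(W^{[k]})-J(a_W)|\le\varepsilon_k .
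$$
\end{Prop}

\begin{Proof}
We prove the first bound allowing also $W_1=(1,\gamma)$. In that case $a_{W_1}=1$, and $W_1^{[k]}$ again consists of $1$ and an odd selfadjoint unitary. So the second bound follows.

For a graded pair $W$ with $a=a_W$ put
$$
L_u=M_{\sigma,u}^{-1}\delta,\qquad Nz=p\delta z-qz\delta,\qquad F_u=NL_u-ua\sigma .
$$
Then $\tr NL_u=ua$, so $F_u$ has trace zero and is orthogonal to $\sigma$ for the form $\|\cdot\|_{\sigma,u}$. The map $N$ is selfadjoint, and $-M_{\sigma,u}\le N\le M_{\sigma,u}$ because $\sigma\pm\delta\ge0$. Therefore
$$
\|F_u\|^2_{\sigma,u}\le\|NL_u\|^2_{\sigma,u}\le\tr L_u^*M_{\sigma,u}L_u=a\le1 .
$$
Put $n=2^k$ and label the $n$ copies of $W$ by superscripts. The pair $W^{[k]}$ consists of $\prod_j\sigma^{(j)}$ and $n^{-1/2}\sum_j\delta^{(j)}\prod_{l\ne j}\sigma^{(l)}$. It has the same function $a$, and its $L_u$ is $n^{-1/2}\sum_jL_u^{(j)}$. In its $NL_u$, the term with indices $j\ne l$ is $n^{-1}\delta^{(j)}\delta^{(l)}$ times the remaining $\sigma$'s, and these terms cancel in pairs. So its $F_u$ is $n^{-1}\sum_jF_u^{(j)}\prod_{l\ne j}\sigma^{(l)}$, which has norm at most $n^{-1/2}$ by (N3).

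From now on $\sigma_j,\delta_j,a_j,L_{j,u},F_{j,u}$ refer to $W_j^{[k]}$ for $j=1,2$. Expand in the spectral projections of $\sigma_1$ and $\sigma_2$, and use
$$
\frac1{p\lambda\mu+q\lambda'\mu'}\le\frac1{p\lambda+q\lambda'}\Big(\frac1\mu+\frac1{\mu'}\Big),\qquad\tr\delta_j\sigma_j^{-1}\delta_j\le1 .
$$
This gives
\begin{equation}\label{error}
\|F_{1,u}\delta_2\|^2_{\sigma_1\sigma_2,u}\le2/n,\qquad\|\delta_1F_{2,u}\|^2_{\sigma_1\sigma_2,u}\le2/n .
\end{equation}

Fix $0<s<1$ and $0<|u|<1$. Put $\rho=\sigma_1\sigma_2+is\delta_1\delta_2\ge(1-s)\sigma_1\sigma_2$, and
$$
x=\delta_1\sigma_2,\qquad y=\sigma_1\delta_2,\qquad\phi(z)=\tr yM_{\rho,u}^{-1}z .
$$
By (N2), $\|y\|^2_{\rho,u}\le1/(1-s)$ and $|\phi(z)|\le\|z\|_{\sigma_1\sigma_2,u}/(1-s)$. The sign $\approx$ will mean equality up to an error $C(s,u)n^{-1/2}$, where $C(s,u)$ does not depend on the pairs. Direct computation gives
\begin{align*}
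M_{\rho,u}L_{1,u}&=x-isua_1y-isF_{1,u}\delta_2,\\
M_{\rho,u}L_{2,u}&=y+isua_2x+is\delta_1F_{2,u}.
\end{align*}
Applying $\phi$ and (\ref{error}), we get $0\approx\phi(x)-isua_1\phi(y)$ and $a_2\approx\phi(y)+isua_2\phi(x)$. Thus
$$
\phi(x)\approx\frac{isu\,a_1a_2}{1-s^2u^2a_1a_2}.
$$
Let $L=L_{1,0}$, which is selfadjoint. We have $\frac u2[\rho,L]=M_{\rho,u}L-M_{\rho,0}L$. Here $\phi(M_{\rho,u}L)=\tr yL=0$ and $M_{\rho,0}L=x-isF_{1,0}\delta_2$. By (\ref{error}) at $u=0$ and (N2),
\begin{equation}\label{pointwise}
\frac i4\,\phi([\rho,L])\approx\frac12\,\frac{s\,a_1a_2}{1-s^2u^2a_1a_2}.
\end{equation}

On the other hand $Ly-yL=2\delta_1\delta_2$. Also $[\log\rho,L]=\frac12\int_{-1}^1M_{\rho,u}^{-1}[\rho,L]\,du$, as one sees in the spectral decomposition of $\rho$. Hence
$$
\frac d{ds}\Ent\rho=\tr(i\delta_1\delta_2\log\rho)=\frac i2\tr y[\log\rho,L]=\int_{-1}^1\frac i4\,\phi([\rho,L])\,du .
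$$
So the left side of (\ref{pointwise}) integrates over $(s,u)\in(0,1)\times(-1,1)$ to $I(W_1^{[k]},W_2^{[k]})$. The right side integrates to $J(a_1a_2)$.

The spectral decomposition of $\rho$ also gives $\|[\rho,L]\|^2_{\rho,u}\le4\tr(\rho L^2)/(1-|u|)$, and $\tr\rho L^2=a_1(0)\le1$. Therefore both sides of (\ref{pointwise}) are bounded in modulus by the integrable function $B(s,u)=((1-s)(1-|u|))^{-1/2}$. By dominated convergence, the numbers $\varepsilon_k=\iint\min\{2^{-k/2}C,2B\}\,ds\,du$ tend to zero.
\end{Proof}

The last ingredient is a scalar inequality.

\begin{Prop}\label{scalar}
Let $7/9\le t<1$, $\tau=t^2$, $e=e_\tau$ and $\omega=\omega_t$. If $a$ is regular and
\begin{equation}\label{constraints}
\int_0^1\omega(a-e)\,du\ge0,\qquad\int_0^1\omega(a^\perp-e)\,du\ge0,
\end{equation}
then $J(a)-J(a^2)\ge f(t)-f(t^2)$.
\end{Prop}

\begin{Proof}
We write $v=u^2$. All integrals are over $0\le u<1$ with respect to $du$. We have
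$$
J(a)-J(a^2)=\int\frac{\log(1+vaa^\perp)}{2v},
$$
which is unchanged when $a$ is replaced by $a^\perp$. For a constant $x$, comparison of power series gives $J(x)=f(\sqrt x)$. So the value at $a=\tau$, $a^\perp=e$ is $f(t)-f(t^2)$. Using $\log y\ge1-1/y$ and $1+v\tau e=\tau+e$, we obtain
\begin{equation}\label{lower}
J(a)-J(a^2)-f(t)+f(t^2)\ge\frac12\int\frac{aa^\perp-\tau e}{1+vaa^\perp}=\frac12\int\frac{(a-e)(\tau-a)}{1-va^2}.
\end{equation}

At $u_*=\sqrt{2\tau-1}/\tau\in(0,1)$ we have $e=\tau$. So one of $a(u_*)$ and $a^\perp(u_*)$ is at most $\tau$, and the other is at least $\tau$. By symmetry assume $a(u_*)\le\tau$, and put $b=a^\perp$. Then
\begin{equation}\label{Phi}
a-e=\frac{1-v}{(1-v\tau)^2}\,\Phi,\qquad\Phi=\frac{(1-v\tau)(\tau-b)}{1-vb}.
\end{equation}
The last expression is nonincreasing in $b$ and in $v$ separately, so $\Phi$ is nonincreasing in $u$. We have $\Phi(u_*)\le0$, and (\ref{constraints}) forces $\Phi(0)\ge0$. Choose $u_0\le u_*$ with $\Phi(u_0)=0$, and put $c=a(u_0)\le\tau$. Then $e\le a\le c$ before $u_0$, and $c\le a\le e$ after $u_0$.

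The function $y\mapsto(\tau-y)/(1-vy^2)$ decreases on $[0,1]$, and $(1-v\tau^2)/(1-vc^2)$ is nonincreasing in $v$. Hence
$$
\int\frac{(a-e)(\tau-a)}{1-va^2}\ge(\tau-c)\int\frac{a-e}{1-vc^2}\ge(\tau-c)\,\frac{1-u_0^2\tau^2}{1-u_0^2c^2}\int\frac{a-e}{1-v\tau^2}.
$$
By (\ref{lower}), it remains to show that the last integral is nonnegative.

Put
$$
N=\int\frac{1-v}{(1-v\tau)^2(1-v\tau^2)},\qquad D=\int\frac{(1-v)\,\omega}{(1-v\tau)^2},\qquad\mu=\frac ND .
$$
We claim that
\begin{equation}\label{mu}
\mu\ge\frac2{1-\tau^2}.
\end{equation}
Grant this for the moment. The function $1/((1-v\tau^2)\omega)$ decreases on $[0,t]$, and on $[t,1)$ it equals $(1+u)/(1-v\tau^2)\le\mu$. Therefore
$$
\kappa=\frac{1-v}{(1-v\tau)^2}\Big(\frac1{1-v\tau^2}-\mu\omega\Big)
$$
is first nonnegative and then nonpositive, and $\int\kappa=0$. Since $\Phi$ is nonincreasing, $\int\Phi\kappa\ge0$. By (\ref{Phi}) and (\ref{constraints}), this gives the required inequality
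$$
\int\frac{a-e}{1-v\tau^2}\ge\mu\int\omega(a-e)\ge0 .
$$

To prove (\ref{mu}), put $T=(\artanh t)/t$ and $\Delta=T-\artanh\tau$. Take $s=t$ in the second formula of (\ref{taylor}) and differentiate with respect to $\theta^2$ at $\theta=t$. This gives $D=\Delta/2$. Partial fractions give
$$
N=\frac{1+\tau}{\tau(1-\tau)}\,\Delta-\frac1{2\tau}\Big(T+\frac1{1-\tau}\Big).
$$
Moreover
$$
\Delta=(1-t)T+\artanh\frac t{1+t+t^2}\ge(1-t)T+\frac t{1+t+t^2}.
$$
With $Q(t)=1-t+t^2-t^3+2t^4$ it follows that
\begin{align*}
2\tau\big[(1-\tau^2)N-2D\big]&=2(1+\tau+\tau^2)\Delta-(1+\tau)\big(1+(1-\tau)T\big)\\
&\ge(1-t)\big[TQ(t)-(1-t+2t^2)\big]\\
&=(1-t)t^2\Big[\frac{T-1}{t^2}\,Q(t)-(1-t)(1+2t)\Big].
\end{align*}
On $[7/9,1)$ the functions $Q$ and $(T-1)/t^2=\frac13+\frac{t^2}5+\frac{t^4}7+\frac{t^6}9+\cdots$ increase, while $(1-t)(1+2t)$ decreases. At $t=7/9$ we have $Q>1.08$, and the four displayed terms of the series sum to more than $0.53$. So the last bracket exceeds $0.53\cdot1.08-46/81>0$. This proves (\ref{mu}).
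\end{Proof}

We can now prove the conjectured inequality.

\begin{The}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent bits with finite dimensional quantum side information, and suppose $H(X_1|Y_1)=H(X_2|Y_2)=H$. Let $t\in[0,1]$ be given by $f(t)=\max\{H,\log2-H\}$. Then
$$
H(X_1+X_2|Y_1Y_2)\ge H+f(t)-f(t^2).
$$
Equality holds for two binary symmetric channels if $H\le\frac12\log2$, and for two pure state channels if $H\ge\frac12\log2$, with uniform inputs in both cases.
\end{The}

\begin{Proof}
Binary symmetric channels with crossover probability $(1-t)/2$ give $H=\log2-f(t)$ and $H(X_1+X_2|Y_1Y_2)=\log2-f(t^2)$. Pure states with overlap $t$ give $H=f(t)$ and $H(P_1\circledast P_2)=f(t^2)$. Together with (\ref{chain}), this proves the statement on equality.

For $H\in\{0,\log2\}$ the inequality is (a). So let $0<H<\log2$. Then $7/9<t<1$, because $f(7/9)<0.345<\frac12\log2$.

We may assume $A_i,B_i>0$. Indeed, restrict to the support of $A_i+B_i$ and flip $X_i$ with probability $\eta_i$. The resulting entropy is continuous and concave in $\eta_i$, and equals $\log2$ at $\eta_i=1/2$. So for $H'$ slightly larger than $H$, both sources can be given entropy $H'$ with $0<\eta_i<1/2$, and $\eta_i\to0$ as $H'\to H$. Both sides of the inequality are continuous in this limit.

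Let $W_i=W_{P_i}$, and for strict graded pairs put
$$
\Gamma(V_1,V_2)=\tfrac12I(V_1)+\tfrac12I(V_2)-I(V_1,V_2)\ge-\log2 .
$$
By (\ref{chain}) and Proposition \ref{dict}(i),
\begin{align*}
\Gamma(W_1,W_2)&=H(X_1+X_2|Y_1Y_2)-H\\
&=H(P_2)-H(P_1\circledast P_2)=H(P_2^\perp)-H(P_1^\perp\circledast P_2^\perp).
\end{align*}
Suppose, contrary to the assertion, that
$$
\Gamma(W_1,W_2)<\Gamma_*\equiv f(t)-f(t^2)=\int_0^1\omega_t(1-e_{t^2})\,du .
$$
Apply Proposition \ref{stop} to $(P_1,P_2)$ and to $(P_1^\perp,P_2^\perp)$, and then with the indices exchanged. In each case $s\le t$, so that $\omega_s\ge\omega_t$. By Proposition \ref{dict}(ii) we obtain
\begin{equation}\label{root}
\int_0^1\omega_t(n_{P_i}-e_{t^2})\,du\ge0,\qquad\int_0^1\omega_t(a_{W_i}-e_{t^2})\,du\ge0\qquad(i=1,2).
\end{equation}

Call $(V_1,V_2)$ a descendant if it arises by applying the same finite, possibly empty, sequence of operations $\pm$ to $W_1$ and to $W_2$. For a descendant, Proposition \ref{double}(ii) gives $a_{V_i}\ge a_{W_i}$ and $G_{V_i}\le G_{W_i}$. Hence (\ref{perp}), Lemma \ref{regular} and Proposition \ref{dict}(ii) give
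$$
1-u^2a_{V_i}^\perp=\frac{1-u^2}{1-u^2a_{V_i}}\le(1-u^2)G_{W_i}=1-u^2n_{P_i},
$$
that is, $a_{V_i}^\perp\ge n_{P_i}$. By (\ref{root}), each regular function $a_{V_i}$ satisfies (\ref{constraints}). The functional $J$ is increasing and convex, so $J(ab)\le\frac12J(a^2)+\frac12J(b^2)$. Proposition \ref{scalar} therefore yields, for every descendant,
\begin{equation}\label{leaf}
\tfrac12J(a_{V_1})+\tfrac12J(a_{V_2})-J(a_{V_1}a_{V_2})\ge\Gamma_* .
\end{equation}

Let $\Gamma_0$ be the infimum of $\Gamma$ over all descendants, so that $-\log2\le\Gamma_0<\Gamma_*$. Given $k\ge1$, choose a descendant with $\Gamma(V_1,V_2)\le\Gamma_0+2^{-k}/k$. By Proposition \ref{double}(i) and (iii), the average of $\Gamma$ over its $2^k$ descendants after $k$ further steps is at most $\Gamma(V_1,V_2)$. Each of these values is at least $\Gamma_0$, so each is at most $\Gamma_0+1/k$. In particular, Proposition \ref{clt} and (\ref{leaf}) give
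$$
\Gamma_0+\frac1k\ge\Gamma(V_1^{[k]},V_2^{[k]})\ge\Gamma_*-2\varepsilon_k .
$$
Letting $k\to\infty$ we get $\Gamma_0\ge\Gamma_*$, a contradiction.
\end{Proof}

\vspace{5mm}
This settles the conjecture of \cite{HR} for equal entropies. In particular, one polarization step applied to a binary input classical-quantum channel of symmetric Holevo information $I$ produces channels of information $I\pm\Gamma$ with $\Gamma\ge f(t)-f(t^2)$, where $f(t)=\max\{I,\log2-I\}$, and this bound is attained for every $I$. The case $H_1\ne H_2$ remains open.

\end{document}
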